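\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mdeg}{\operatorname{\underline{deg}}}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\md}{\underline{d}}
\newcommand{\me}{\underline{e}}
\newcommand{\DX}{\mathcal D(X)}

\begin{document}
\begin{center}
{\bf\large A short proof of the naturality criterion for Abel maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Abstract.} By a theorem of Caporaso, a nodal curve has a $d$-th Abel map
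independent of the smoothing exactly when its essential connectivity exceeds $d$.
We derive this from one local computation at a node and one inequality.

\bigskip

The $d$-th Abel map of a smooth projective curve sends $d$ points to the line bundle
defined by their sum. When smooth curves degenerate to a reducible nodal curve $X$,
these line bundles have many limits, because one may twist by the components of $X$.
The result of a twist can depend on the degeneration, and so can a limit of the Abel maps.
An Abel map of $X$ which is a limit for all regular smoothings at once is called {\it natural}.

L.~Caporaso determined in \cite{Cap} which curves have a natural $d$-th Abel map; her
result is Theorem~\ref{main} below. Natural Abel maps defined also at the nodes are
constructed in \cite{CE} for $d=1$, and in \cite{CP} for curves of compact type.
For the problem of extending Abel maps over the nodes in a given smoothing, see \cite{AAP}.

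The proof in \cite{Cap} has three stages. All Abel maps are first classified by means of N\'eron
models. The twisters of a given multidegree are then parametrized, using a theorem of
E.~Esteves and N.~Medeiros \cite[Corollary~6.9]{EM}. Finally, a study of sums of tails and an induction
on the number of levels of a divisor settle the combinatorics.

We prove the same theorem without any of these tools. The classification is unnecessary,
since it is enough to evaluate an Abel map at two points. The dependence of a twister on the
smoothing is read off from the equation $xy=t$ at a node (Proposition~\ref{twist}).
The combinatorics reduces to one inequality (Lemma~\ref{cut}), which holds whether or not
there are separating nodes. Beyond elementary facts, we quote only the moduli
property of the Picard scheme and Grothendieck's algebraization theorem; the latter is used just to
produce smoothings. Section~\ref{compare} records which ideas come from earlier work.

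\section{Statement of the theorem}

The definitions in this section are those of \cite{Cap}.

\subsubsection{Conventions}
The ground field $k$ is algebraically closed, of any characteristic. Let $X$ be a connected
reduced projective nodal curve over $k$, with components $C_1,\ldots,C_\gamma$ and smooth locus
$\dot X$. A node $r$ is {\it separating} if $X\smallsetminus r$ is disconnected.
A {\it subcurve} $Z$ is a union of components; $Z'$ is the union of the remaining ones, and
$k_Z:=\#(Z\cap Z')$.

Let $R$ be any discrete valuation ring with residue field $k$, and let $K$ be its fraction field.
A {\it regular smoothing} of $X$ over $R$ is a flat proper morphism $f:\X\to B=\Spec R$, with
$\X$ regular, with smooth generic fiber $\X_K$, and with closed fiber identified with $X$.
We write $\dot\X^d$ for the $d$-th fibered power over $B$ of the smooth locus of $f$.
Its fibers are $\X_K^d$ and $\dot X^d$.

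\subsubsection{Twisters}
Let $\DX$ be the group of sums $D=\sum n_iC_i$ with $n_i\in\Z$; a subcurve is identified with the sum of
its components. Given a regular smoothing $f$, the {\it twister} of $D$ is
$$
D_f:=\OO_\X(D)_{|X}\in\Pic X .
$$
Its multidegree is $\mdeg D:=((D\cdot C_1),\ldots,(D\cdot C_\gamma))$. This does not depend on $f$, since
$(C_i\cdot C_j)=\#(C_i\cap C_j)$ for $i\ne j$ and $(X\cdot C_i)=0$.
Two multidegrees are {\it equivalent} if their difference is $\mdeg D$ for some $D\in\DX$.

Fix $d\geq1$. A multidegree is {\it partitional} if its entries are nonnegative with sum $d$.
For $p=(p_1,\ldots,p_d)\in\dot X^d$ put $\OO_X(p):=\OO_X(p_1+\cdots+p_d)$.
The multidegrees of these bundles are exactly the partitional ones.

\subsubsection{Abel maps}\label{pic}
Let $\Pic_f$ be the relative Picard scheme of $f$, and $\Pic^d_f$ its part of degree $d$.
For a $B$-scheme $S$, a line bundle on $S\times_B\X$ defines a {\it moduli map} $S\to\Pic_f$,
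compatibly with base change. If $f$ has a section, this gives
$\Pic_f(B)=\Pic\X$ and $\Pic_f(K)=\Pic\X_K$ \cite[8.1, Proposition~4]{BLR}.
Let $\alpha^d_K:\X_K^d\to\Pic^d_f$ be the classical Abel map of the generic fiber.

\begin{defi}\label{abel}
A morphism $\beta:\dot X^d\to\Pic^dX$ is a {\it $d$-th Abel map} if
\begin{enumerate}[(a)]
\item for some regular smoothing $f$, there is a $B$-morphism $\beta_f:\dot\X^d\to\Pic^d_f$
equal to $\alpha^d_K$ on the generic fiber and to $\beta$ on the closed fiber;
\item any two equivalent multidegrees occurring in the image of $\beta$ are equal.
\end{enumerate}
It is {\it natural} if (a) holds for every regular smoothing $f$.
\end{defi}

\begin{defi}
The {\it essential connectivity} of $X$ is
$$
\epsilon(X):=\inf\{k_Z:\ Z\cap Z'\text{ contains a nonseparating node}\},
$$
where $Z$ ranges over the subcurves of $X$ and $\inf\emptyset=+\infty$.
\end{defi}

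\begin{remark}
In \cite{Cap}, $\epsilon(X)$ is also defined by requiring $Z\cap Z'$ to be nonempty and to contain no separating node.
The two definitions agree. Indeed, if $s\in Z\cap Z'$ is separating, take a subcurve $Q$ with $Q\cap Q'=\{s\}$,
and let $W$ be the union of the components lying in exactly one of $Z$ and $Q$.
Then $W\cap W'=(Z\cap Z')\smallsetminus\{s\}$, so separating nodes can be discarded one at a time.
\end{remark}

\begin{thm}[{Caporaso \cite[Theorem~1.5]{Cap}}]\label{main}
For every $d\geq 1$, a natural $d$-th Abel map of $X$ exists if and only if $\epsilon(X)>d$.
\end{thm}

\section{Twisters via gluing at the nodes}

In this section we decide when $D_f$ depends on $f$. We use the standard fact that the nodes of $X$ can be
smoothed at independent speeds (compare \cite[\S1]{DM}), and include its proof for completeness.

\begin{lemma}\label{smooth}
One can choose coordinates $\widehat\OO_{X,r}=k[[u,v]]/(uv)$ at each node $r$ with the following property.
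For any constants $c_r\in k^*$, there is a regular smoothing over $k[[t]]$ in which these coordinates lift to
$\widehat\OO_{\X,r}=k[[u,v]]$, with $t=c_ruv$.
\end{lemma}

\begin{proof}
Each node $r$ has an affine neighborhood $U_r$, containing no other node, which is the zero scheme of a function
$g_r$ on a smooth affine surface. Choose formal coordinates on the surface at $r$ with $g_r=uv$.
Setting $t=c_rg_r$ makes the completion of the surface along $U_r$ a flat formal deformation of $U_r$ over
$k[[t]]$. It is trivial over $U_r\smallsetminus r$, which is smooth and affine.
Choose a trivialization for each $r$, and glue to the trivial deformation of $\dot X$.
All overlaps lie in $\dot X$, so the cocycle condition is automatic.

An ample line bundle on $X$ lifts to the resulting formal deformation, because $H^2(X,\OO_X)=0$.
By \cite[5.4.5]{EGA}, a proper formal scheme over $k[[t]]$ with a line bundle that is ample on the closed fiber is the
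completion of a projective scheme $f:\X\to\Spec k[[t]]$.
The completed local rings of $\X$ at its closed points are $k[[z,t]]$ on $\dot X$, and $k[[u,v]]$ with $t=c_ruv$ at
the nodes, where the nonsmooth locus of $f$ is $u=v=0$. Every point of $\X$ specializes to one of these points.
Hence $\X$ is regular, and $f$ is flat and is smooth away from the nodes of $X$.
\end{proof}

We say that $D=\sum n_iC_i$ {\it jumps} at a node $r$ if $r\in C_i\cap C_j$ with $n_i\neq n_j$.

\begin{prop}\label{twist}
Let $D=\sum n_iC_i\in\DX$.
\begin{enumerate}[(i)]
\item If $D$ jumps only at separating nodes, then $D_f$ is the same for all regular smoothings $f$.
\item Otherwise, $D_f\not\cong D_{f'}$ for some regular smoothings $f,f'$ over $k[[t]]$.
\end{enumerate}
\end{prop}

\begin{proof}
A line bundle on $X$ consists of a line bundle on each $C_i$, together with a gluing of the two fibers at each node
where two components meet. We first observe:

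\smallskip
\noindent$(*)$ {\it Multiplying the gluing at one node $r$ by a constant $\lambda\neq1$ preserves the isomorphism class of the
bundle if and only if $r$ is separating.}

\smallskip
\noindent
Indeed, the two bundles have the same pull-back to the normalization $Y$ of $X$ at $r$. An isomorphism between
them is therefore a locally constant function $Y\to k^*$ whose values at the two points over $r$ have ratio
$\lambda$. Such a function exists exactly when $Y$ is disconnected.

Now let $f$ be any regular smoothing and $t$ a uniformizer of its base.
Multiplication by $t^{n_i}$ identifies $\OO_\X(D)$ with $\OO_\X(D-n_iX)$. Hence it identifies
$(D_f)_{|C_i}$ with
$$
L_i:=\OO_{C_i}\Bigl(\sum_{j\ne i}(n_j-n_i)\,(C_i\cap C_j)\Bigr),
$$
which does not depend on $f$. To find the gluing at $r\in C_i\cap C_j$, choose equations
$x,y\in\widehat\OO_{\X,r}$ for $C_i,C_j$ with $xy=t$. This is possible because $t$ is an equation for $X$.
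Then $y$ restricts to a local parameter on $C_i$, and $x$ to one on $C_j$. Put $m=n_j-n_i$.
The local generator $x^{-n_i}y^{-n_j}$ of $\OO_\X(D)$ becomes $y^{-m}$ when multiplied by $t^{n_i}$, and
$x^m$ when multiplied by $t^{n_j}$. So the gluing is
\begin{equation}\label{glue}
(L_i)_{|r}\longrightarrow (L_j)_{|r},\qquad y^{-m}\longmapsto x^{m}.
\end{equation}

(i) By (\ref{glue}), the gluing is $1\mapsto1$ wherever $D$ does not jump. So any two smoothings give gluings
which differ only at separating nodes, and we apply $(*)$ to these nodes one at a time.

(ii) Suppose that $m\ne0$ at a nonseparating node $r$, and pick $c\in k^*$ with $c^m\neq1$.
By Lemma~\ref{smooth}, let $f$ have all constants equal to $1$, and let $f'$ have $c_r=c$ and all other constants
equal to $1$. At each node $s$, up to exchanging $u$ and $v$, we can take $x=c_su$ and $y=v$.
By (\ref{glue}), $D_{f'}$ is obtained from $D_f$ by multiplying the gluing at $r$ by $c^m$.
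Thus $D_{f'}\not\cong D_f$ by $(*)$.
\end{proof}

\section{Proof of the theorem}

The combinatorial part of the proof is the following inequality.

\begin{lemma}\label{cut}
If $D\in\DX$ jumps at $r$, there is a subcurve $Z$ with $r\in Z\cap Z'$ and $k_Z\leq(D\cdot Z)$.
In particular, if $\mdeg D=0$ then $D_f\cong\OO_X$ for every $f$.
\end{lemma}

\begin{proof}
Write $D=\sum n_hC_h$, and say $r\in C_i\cap C_j$ with $n_i<n_j$. Let $Z$ be the union of all $C_h$ with
$n_h\leq n_i$. Then $r\in Z\cap Z'$, and
$$
(D\cdot Z)=\sum_{C_h\subset Z,\ C_l\subset Z'}(n_l-n_h)\,\#(C_h\cap C_l)\ \geq\ k_Z .
$$
If $\mdeg D=0$, it follows that $D$ jumps nowhere. As $X$ is connected, $D$ is then a multiple of $X$,
which is a principal divisor on $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Suppose that $\epsilon(X)>d$.}
Choose a representative in each equivalence class of the set of partitional multidegrees,
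and let $\rho(\md)$ be the one equivalent to $\md$. Choose $D^{\md}\in\DX$ with
$\mdeg D^{\md}=\rho(\md)-\md$. Since $\md$ and $\rho(\md)$ are both partitional,
$(D^{\md}\cdot Z)\leq d$ for every subcurve $Z$.
By Lemma~\ref{cut}, any node where $D^{\md}$ jumps lies in some $Z\cap Z'$ with
$k_Z\leq d<\epsilon(X)$, and so is separating.
By Proposition~\ref{twist}(i), the twister $T_{\md}:=(D^{\md})_f$ does not depend on $f$.

Let $U_{\md}\subset\dot X^d$ be the open and closed subset where $\OO_X(p)$ has multidegree $\md$, and define
$$
\beta(p):=\OO_X(p)\otimes T_{\md}\qquad\text{for }p\in U_{\md}.
$$
The multidegrees in the image of $\beta$ are the $\rho(\md)$, so \ref{abel}(b) holds.

Regular smoothings exist by Lemma~\ref{smooth}; we check \ref{abel}(a) for an arbitrary one.
The open sets $V_{\md}:=\X_K^d\cup U_{\md}$ cover $\dot\X^d$, and any two of them meet in $\X_K^d$.
The $d$ tautological sections of $V_{\md}\times_B\X\to V_{\md}$ lie in the smooth locus, so their sum $\Sigma$ is a
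Cartier divisor. The moduli map $V_{\md}\to\Pic^d_f$ of $\OO(\Sigma)\otimes\mathrm{pr}_2^*\OO_\X(D^{\md})$
equals $\alpha_K^d$ on $\X_K^d$ and $\beta$ on $U_{\md}$. These maps therefore glue to the required
$\beta_f$, and $\beta$ is a natural Abel map.

\medskip

{\it Conversely, suppose that $\beta$ is a natural $d$-th Abel map.}
Let $Z$ be a subcurve with $k_Z\leq d$; we must show that all nodes in $Z\cap Z'$ are separating.
The positive and negative parts of $\mdeg Z$ both have total degree $k_Z$.
Adding $d-k_Z$ to the first entry of each gives partitional multidegrees $\me$ and $\md$ with
$\me-\md=\mdeg Z$. Fix $p,q\in\dot X^d$ such that $\OO_X(p)$ has multidegree $\md$ and $\OO_X(q)$ has multidegree $\me$.

Let $f$ be any regular smoothing over $k[[t]]$. By Hensel's lemma, $p$ extends to a section
$P=(P_1,\ldots,P_d)$ of $\dot\X^d\to B$. By \ref{pic}, $\beta_f\circ P$ is given by a line bundle $\LL$ on $\X$
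which agrees with $\OO_\X(\sum P_i)$ on the generic fiber. As $\X$ is regular,
$\LL\cong\OO_\X(\sum P_i+D)$ for some $D\in\DX$. Restricting to $X$, and treating $q$ in the same way, we get
$$
\beta(p)=\OO_X(p)\otimes D_f,\qquad \beta(q)=\OO_X(q)\otimes E_f
$$
for some $D,E\in\DX$. The multidegrees $\md+\mdeg D$ and $\me+\mdeg E$ of these bundles are equivalent, hence equal by
\ref{abel}(b). Thus $\mdeg(D-E-Z)=0$, and Lemma~\ref{cut} gives
$$
Z_f\cong D_f\otimes E_f^{-1}\cong\beta(p)\otimes\beta(q)^{-1}\otimes\OO_X(q)\otimes\OO_X(p)^{-1}.
$$
The right side does not involve $f$. The divisor $Z$ jumps at every node of $Z\cap Z'$, so all these nodes are
separating by Proposition~\ref{twist}(ii).
\end{proof}

\section{Relation to earlier work}\label{compare}

Two ideas in the proof are taken from \cite[Section~4]{Cap}: to build $\beta$ from partitional representatives,
and to test naturality on two partitional multidegrees differing by $\mdeg Z$.

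The criterion in Proposition~\ref{twist} is essentially \cite[Corollary~3.10]{Cap}. It is deduced there from
\cite[Corollary~6.9]{EM}, which identifies all the line bundles that occur as twisters.
That the gluings of a twister record the smoothing parameters of the nodes is the principle behind
the enriched structures of L.~Main\`o \cite{Ma}; see also \cite[Section~6]{EM}.
Formula (\ref{glue}) is an elementary instance of this principle. It suffices here because we only have
to tell two twisters apart.

The inequality of Lemma~\ref{cut} appears in \cite[Lemma~3.3]{Cap} for the subcurve on which the coefficient of $D$ is
smallest. If that subcurve meets its complement only in separating nodes, the inequality gives no contradiction, and this is
what leads to sums of tails and to the induction. Cutting at the level of the given node avoids both.

Cuts along level sets are a familiar device in the theory of divisors on graphs. For instance, J.~van Dobben de Bruyn and
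D.~Gijswijt \cite{DG} use them to join equivalent effective divisors by a chain of effective divisors, which also bounds
the size of each cut by the degree. When $X$ has no separating nodes, the combinatorial content of
Theorem~\ref{main} is the theorem of M.~Baker and S.~Norine that the $d$-th Abel--Jacobi map of a graph is injective if and
only if the graph is $(d+1)$-edge-connected \cite[Theorem~1.8]{BN}. Neither result concerns the dependence on the
smoothing, and neither is used above.

\end{document}
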